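\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Ramsey numbers of monotone paths and their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the ordered Ramsey number of the $t$-th power of the monotone $n$-vertex path is at most $2^{O(t)}n^2$, which is tight up to the implied constant. The best previous bound was $n^{4+o(1)}$, due to Gir\~ao, Janzer and Janzer, who asked whether the truth is $n^{2+o(1)}$. More generally, we show that the order of magnitude for $q$ colors is $n^q$. We also improve the bounds for cliques versus monotone paths, in graphs and in $3$-uniform hypergraphs, and show that the exponent in the ordered canonical Ramsey theorem of Gishboliner, Jin and Sudakov grows quadratically.
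\end{abstract}

\section{Introduction}

An {\em ordered graph} is a graph with a linear order on its vertices, which all of its copies must respect. For ordered graphs $H_1,\dots,H_q$, the {\em ordered Ramsey number} $R_<(H_1,\dots,H_q)$ is the least $N$ such that every $q$-coloring of the pairs in $[N]$ contains, for some $i$, a copy of $H_i$ in color $i$. The definition for hypergraphs is analogous. We write $P_n^t$ for the $t$-th power of the monotone path, in which distinct $i,j\in[n]$ are adjacent if $|i-j|\le t$. We write $P_n^{(3)}$ for the $3$-uniform monotone tight path, whose edges are the triples of consecutive elements of $[n]$.

The classical argument of Erd\H{o}s and Szekeres~\cite{ES} shows that $R_<(P_n^1,P_n^1)=(n-1)^2+1$. Extending this result to $P_n^t$, and hence to all ordered graphs of bounded bandwidth, has been the aim of a series of works. Conlon, Fox, Lee and Sudakov~\cite{CFLS} asked for a polynomial bound on $R_<(P_n^t,P_n^t)$. Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} proved the bound $O_t(n^{129t})$ and asked for the correct growth rate. Their bound was improved by Mubayi~\cite{Mubayi} for $t=2$, then to $O_t(n^{4t-2})$ by Gishboliner, Jin and Sudakov~\cite{GJS}, and then to $n^{4+o(1)}$ by Gir\~ao, Janzer and Janzer~\cite{GJJ}. The latter authors asked whether the answer is $n^{2+o(1)}$; see also the survey~\cite{Balko}. For $q$ colors, their argument gives $n^{O(q\log q)}$.

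In the off-diagonal case, Gishboliner, Jin and Sudakov~\cite{GJS} proved that $R_<(K_{s+1},P_n^t)\le(24s^3)^{st}n$, settling a conjecture of Mubayi and Suk~\cite{MS}. The coefficient of $n$ was reduced to $\binom{s+t}{s}^{O(1)}$ in~\cite{GJJ}. Since $K_{s+1}=P_{s+1}^s$, this is again a statement about two powers of paths. Our main result shows that such Ramsey numbers are linear in the lengths of all the paths simultaneously.

\begin{theorem}\label{thm:main}
For every $q\ge2$ there is $C=C(q)$ such that, for all positive integers $t_1,\dots,t_q$ and $n_1,\dots,n_q$,
\[
R_<(P_{n_1}^{t_1},\dots,P_{n_q}^{t_q})\le\binom{t_1+\dots+t_q}{t_1,\dots,t_q}^{C}\,n_1\cdots n_q .
\]
In particular, $R_<(P_n^t,P_n^t)\le 2^{O(t)}n^2$.
\end{theorem}

\noindent
This answers the questions from~\cite{BCKK,GJJ}. The construction in Section~\ref{sec:remarks} shows that $n_1\cdots n_q$ is the correct order of magnitude when the $t_i$ are fixed and $n_i>t_i$, and that the exponential dependence on $t$ is necessary.

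For a clique versus a power of a path, a much simpler version of our argument gives a small explicit exponent.

\begin{theorem}\label{thm:clique}
For all $s,t\ge2$ and $n\ge 1$, we have $R_<(K_s,P_n^t)\le 4^ts^{4t-5}n$.
\end{theorem}

\noindent
For fixed $t$, the exponent of $s$ obtained in~\cite{GJJ} is $300t+1$, and by a result of Brada\v{c}~\cite{Bradac} it cannot be smaller than $t$. Taking $s=n$ gives $R_<(K_n,P_n^t)=O_t(n^{4t-4})$, which also improves the bound $O_t(n^{t(2t-1)})$ of~\cite{GJS} for every $t\ge2$. In the unordered setting, Dragani\'c and Sudakov~\cite{DS} recently proved a bound of a similar shape for all graphs of bounded degree.

Next we consider hypergraphs. Mubayi~\cite{Mubayi} conjectured that $R_<(K_s^{(3)},P_n^{(3)})$ is polynomial in $n$ when $s$ is fixed. After a quasipolynomial bound of Mubayi and Suk~\cite{MS}, the conjecture was proved in~\cite{GJS}, with an exponent of order roughly $s^s$. We make the exponent quadratic.

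\begin{theorem}\label{thm:3unif}
For every fixed $s\ge3$, we have $R_<(K_s^{(3)},P_n^{(3)})\le n^{(s-2)^2}(\log n)^{O_s(1)}$.
\end{theorem}

The same proof applies to the color-monotone canonical Ramsey theorem of~\cite{GJS}, which concerns the following notion.

\begin{definition}\label{def:lex}
Let $\chi:\binom{[N]}{2}\to[n]$. A set $x_1<\dots<x_s$ is {\em lexicographic non-increasing} if there are colors $c_1\ge\dots\ge c_{s-1}$ such that either
\begin{enumerate}
\item $\chi(x_i,x_j)=c_i$ whenever $i<j$, or
\item $\chi(x_i,x_j)=c_{j-1}$ whenever $i<j$.
\end{enumerate}
Let $f(n,s)$ be the least $N$ for which every such $\chi$ has a lexicographic non-increasing set of size $s$.
\end{definition}

Gishboliner, Jin and Sudakov proved that $f(n,s)$ is polynomial in $n$, with an exponent that is doubly exponential in $s$. We determine the order of growth of the best exponent.

\begin{theorem}\label{thm:lex}
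For every fixed $s\ge3$, we have $\Omega_s\big(n^{(s-2)^2}\big)\le f(n,s)\le n^{3(s-2)^2}(\log n)^{O_s(1)}$.
\end{theorem}

\noindent
It was asked in~\cite{GJS} whether the exponent is polynomial in $s$ for the less restrictive notion of a non-increasing set. Theorem~\ref{thm:lex} shows that it is.

We prove Theorems~\ref{thm:3unif} and~\ref{thm:lex} in Section~\ref{sec:3unif}, Theorem~\ref{thm:clique} in Section~\ref{sec:clique}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. These three sections can be read independently. Section~\ref{sec:remarks} discusses lower bounds and open problems.

\paragraph{Notation:} Logarithms are in base $2$, and $A<B$ means that each element of $A$ precedes each element of $B$. By the {\em minimax theorem} we mean von Neumann's theorem that $\max_\pi\min_\mu\pi^{\mathsf T}G\mu=\min_\mu\max_\pi\pi^{\mathsf T}G\mu$ for every real matrix $G$, where $\pi$ and $\mu$ range over probability vectors.

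\section{Proof of Theorems~\ref{thm:3unif} and~\ref{thm:lex}}\label{sec:3unif}

In this section we fix $s\ge3$ and put $r=s-2$. Given $\chi:\binom{[N]}{2}\to[n]$, call a set {\em weakly non-increasing} if $\chi(x,y)\ge\chi(y,z)$ for all of its triples $x<y<z$. Both upper bounds come from the following statement.

\begin{proposition}\label{prop:sets}
Let $\chi:\binom{[N]}{2}\to[n]$, where $n\ge3$.
\begin{enumerate}
\item If there is no weakly non-increasing set of size $s$, then $N\le n^{r^2}(\log n)^{O_s(1)}$.
\item If there is no lexicographic non-increasing set of size $s$, then $N\le n^{3r^2}(\log n)^{O_s(1)}$.
\end{enumerate}
\end{proposition}

The deduction of Theorem~\ref{thm:3unif} is due to Mubayi and Suk~\cite{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:3unif}]
Take a red/blue coloring of the triples in $[N]$ with no blue $P_n^{(3)}$. Let $\chi(x,y)\in\{2,\dots,n-1\}$ be the number of vertices of a longest blue monotone tight path whose last two vertices are $x,y$. A blue triple $x<y<z$ has $\chi(x,y)<\chi(y,z)$. So every weakly non-increasing set is a red clique, and Item~1 of Proposition~\ref{prop:sets} applies.
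\end{proof}

Repeatedly shrinking the range of colors is an idea from~\cite{MS}. Here each vertex runs $r^2$ binary searches on this range. The search with index $(k,\ell)$ looks for a color at which a structure of size $k$ to the left of the vertex meets a structure of size $\ell$ to its right. We will use the well-known fact that an $m$-vertex tournament has a {\em dominating set} of size at most $\log(m+1)$, that is, a set containing an in-neighbor of every vertex outside it. (Repeatedly take a vertex of largest out-degree, and delete it together with its out-neighbors.)

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
We prove both items together. Let $d$ be minimal with $2^d\ge n+2$. A {\em dyadic interval of depth $j$} is an interval obtained from $\{0,\dots,2^d-1\}$ by passing $j$ times to the upper or lower half. A {\em box} is a pair $(k,\ell)\in[r]^2$. A {\em state} assigns a dyadic interval to each box. If the interval of a box is a singleton, then the box is {\em closed}, its {\em value} is the element of this singleton, and the state also assigns to it a {\em record}, described below. The {\em profile} of a state is the vector of the depths of its intervals.

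Let $\sigma$ be a state. For $k,\ell\in[r+1]$, let $L_k(\sigma)$ be the largest value of a closed box with first coordinate $k$, or $0$ if there is none. Let $R_\ell(\sigma)$ be the smallest value of a closed box with second coordinate $\ell$, or $n+1$ if there is none. Put $L_0(\sigma)=n$ and $R_0(\sigma)=1$. The {\em $\sigma$-type} of an edge of color $c$ is the pair $(k,\ell)\in[r+1]^2$, where $k$ is minimal with $L_k(\sigma)<c$ and $\ell$ is minimal with $R_\ell(\sigma)>c$. Thus
\begin{equation}\label{eq:type}
R_{\ell-1}(\sigma)\le c\le L_{k-1}(\sigma).
\end{equation}
A $\sigma$-type is never a closed box of $\sigma$, because a closed box $(k,\ell)$ satisfies $L_k(\sigma)\ge R_\ell(\sigma)$.

We run the following process. Initially, all vertices are in the state whose intervals have depth $0$. In each round we treat every occupied state $\sigma$ as follows, where $Z_\sigma$ is the set of vertices in it. If the $\sigma$-type of some edge inside $Z_\sigma$ is not a box, then the process halts. Otherwise, consider an edge $x<y$ inside $Z_\sigma$, and let $m$ be the smallest element of the upper half of the interval assigned to its $\sigma$-type. Direct the edge from $x$ to $y$ if $\chi(x,y)\ge m$, and from $y$ to $x$ if not. Choose a dominating set $D_\sigma$ of size at most $\log(N+1)$ in this tournament, and number its elements.

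The vertices of $D_\sigma$ now leave the process. Every other $z\in Z_\sigma$ picks an in-neighbor $x\in D_\sigma$. Let $b$ be the $\sigma$-type of the edge $xz$. If $x<z$, then $x$ is a {\em left witness} of $z$ for $b$, and $z$ changes its state by replacing the interval of $b$ with its upper half. If $x>z$, then $x$ is a {\em right witness}, and $z$ passes to the lower half. The {\em address} of the witness consists of the profile of $\sigma$ and the number of $x$ in $D_\sigma$.

If this move closes $b$, then the record of $b$ consists of the addresses of the last left witness $x$ and the last right witness $y$ that $z$ has used for $b$. For Item~2, the record also contains $\chi(x,z)$ and $\chi(z,y)$. Both witnesses exist: otherwise all $d$ moves for $b$ went in the same direction, and the last one used a color at most $0$ or at least $2^d-1>n$. After $x$ is used, the minimum of the interval of $b$ does not change, and after $y$ is used, its maximum does not change. Hence the value $c$ of $b$ satisfies
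\begin{equation}\label{eq:value}
\chi(z,y)\le c\le\chi(x,z).
\end{equation}

Each move increases the sum of the depths by one. So a state is occupied in at most one round, and $Z_\sigma$ and $D_\sigma$ are well defined. Moreover, an earlier state of a vertex of $Z_\sigma$ can be recovered from $\sigma$ and the profile of that earlier state. Indeed, a dyadic interval lies in exactly one dyadic interval of each smaller depth, and records never change. Therefore an address recorded in $\sigma$ refers to {\em the same} earlier state $\sigma'$, and to {\em the same} vertex of $D_{\sigma'}$, for all $z\in Z_\sigma$.

\begin{claim}\label{claim:chain}
Suppose that $Z_\sigma\ne\emptyset$ and $L_k(\sigma)\ge1$, where $0\le k\le r$. Then there are vertices $x_1<\dots<x_k<Z_\sigma$ and numbers $n=c_0\ge\dots\ge c_k=L_k(\sigma)$ such that
\[
c_i\le\chi(x_i,v)\le c_{i-1}\qquad\text{for all }i\in[k]\text{ and }v\in\{x_{i+1},\dots,x_k\}\cup Z_\sigma .
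\]
In the process for Item~2, the color $\chi(x_i,v)$ is moreover independent of $v$.
\end{claim}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, take a closed box $(k,\ell)$ of value $L_k(\sigma)$. Let $\sigma'$ and $x_k\in D_{\sigma'}$ be given by the recorded address of its left witness. Then $x_k<Z_\sigma$ and $\{x_k\}\cup Z_\sigma\subseteq Z_{\sigma'}$. For each $z\in Z_\sigma$, the edge $x_kz$ has $\sigma'$-type $(k,\ell)$, so \eqref{eq:type} and \eqref{eq:value} give $L_k(\sigma)\le\chi(x_k,z)\le L_{k-1}(\sigma')$. For Item~2 this color is recorded in $\sigma$, and so does not depend on $z$. The induction hypothesis for $\sigma'$ and $k-1$ supplies $x_1,\dots,x_{k-1}$.
\end{proof}

Suppose that the process halts because of an edge $z<z'$ inside $Z_\sigma$, of $\sigma$-type $(k,\ell)$. If $k=r+1$, then $\chi(z,z')\le L_r(\sigma)$. Claim~\ref{claim:chain} then gives a weakly non-increasing set $x_1,\dots,x_r,z,z'$ of size $s$, which for Item~2 satisfies the first condition of Definition~\ref{def:lex}. If $\ell=r+1$, then the symmetric argument with right witnesses gives a weakly non-increasing set $z<z'<y_r<\dots<y_1$, which for Item~2 satisfies the second condition. Both outcomes contradict our assumption.

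So the process never halts, and every vertex leaves after at most $dr^2$ moves. In other words, the sets $D_\sigma$ cover $[N]$. There are fewer than $2^{d+1}\le4(n+2)$ dyadic intervals, and at most $A=(d+1)^{r^2}\log(N+1)$ addresses. Counting the states, we obtain
\[
N\le\big(4(n+2)A^2\big)^{r^2}\log(N+1)
\]
for Item~1, and the same bound multiplied by $n^{2r^2}$ for Item~2. In both cases $\log N=O_s(\log n)$, and substituting this back proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
The upper bound is Item~2 of Proposition~\ref{prop:sets}. For the lower bound, let $m=\lfloor n/r^2\rfloor$, and let $\pi$ be a permutation of $[r^2]$ with no monotone subsequence of length $r+1$ (take $r$ decreasing blocks of length $r$, in increasing order). Order the set $[m]^{r^2}$ lexicographically. If $u<v$ first differ in coordinate $j$, put $\chi(u,v)=(\pi(j)-1)m+v_j\in[n]$. Note that this color determines both $j$ and $v_j$.

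Suppose that $x_1<\dots<x_s$ is lexicographic non-increasing with colors $c_1\ge\dots\ge c_{s-1}$, and let $j_i$ be the coordinate determined by $c_i$. Then $\pi(j_1)\ge\dots\ge\pi(j_{s-1})$, and $x_i,x_{i+1}$ first differ in coordinate $j_i$. Let $i\le s-2$. Under the first condition of Definition~\ref{def:lex}, the vectors $x_{i+1},x_{i+2}$ agree in their first $j_i$ coordinates, so $j_i<j_{i+1}$. Under the second condition, $x_i,x_{i+1}$ agree in their first $j_{i+1}-1$ coordinates, so $j_i\ge j_{i+1}$. Here equality would imply $c_i<c_{i+1}$, so in fact $j_i>j_{i+1}$. In both cases $\pi$ has a monotone subsequence of length $s-1=r+1$, a contradiction. Hence $f(n,s)>m^{r^2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

We maintain a probability distribution on the ends of long blue paths, such that nearly every vertex extends a random end with probability at least $\delta$. As in~\cite{GJJ}, new ends are found by dependent random choice (see~\cite{FS}). The minimax theorem, used much as in the proof of the hard-core lemma~\cite{Imp}, keeps $\delta$ from deteriorating as the paths grow.

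\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Put $M=2^ts^{2t-2}$, $\delta=s/M$ and $L=M/\delta=4^ts^{4t-5}$. Consider a red/blue coloring of $K_N$, $N=Ln$, with no red $K_s$. Let $\Gamma(u)$ be the set of blue neighbors of $u$ that come after $u$. For $a\ge1$ and a set $T$ of $t-1$ vertices, let $E_a(T)$ be the set of vertices $z>T$ such that $T\cup\{z\}$ is the set of the last $t$ vertices of a blue $P_\ell^t$ with $\ell\ge a$. Let $\mathcal E_a$ be the family of all sets $E_a(T)$, and let $\mathcal E_0=\{[N]\}$. The following claim, with $a=n$, shows that some $E_n(T)$ is non-empty, which proves the theorem.

\begin{claim}
For every $a\ge0$, there is a random member of $\mathcal E_a$ such that all but at most $a(L-1)$ vertices belong to it with probability at least $\delta$.
\end{claim}

This is trivial for $a=0$. Assume it for $a$, and let $V$ be the set of non-exceptional vertices. Call an $M$-set {\em good} if it is contained in a member of $\mathcal E_a$. By averaging, every $L$-subset of $V$ contains a good set. If there are no good sets, then $|V|<L$ and the claim for $a+1$ is trivial, so assume that there are some.

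Let $A$ be good, and let $u_1<\dots<u_t<z$ be a blue clique with $u_1,\dots,u_t\in A$. Then
\begin{equation}\label{eq:extend}
z\in E_{a+1}(\{u_2,\dots,u_t\}).
\end{equation}
This is clear for $a=0$. For $a\ge1$ we have $A\subseteq E_a(T)$ for some $T$, so all edges between $T$ and $A$ are blue. Hence a blue $P_\ell^t$ with $\ell\ge a$ that ends in $T\cup\{u_1\}$ can be continued with $u_2,\dots,u_t,z$.

Take any probability distribution on good sets, and let $\nu$ be the distribution of a uniformly random vertex of the random good set. We show that
\begin{equation}\label{eq:response}
\nu(E_{a+1}(T))\ge\delta\quad\text{for some }T.
\end{equation}
Let $u,z$ be independent samples from $\nu$. As the red graph is $K_s$-free, the Motzkin--Straus theorem~\cite{MoS} says that $uz$ is a red edge with probability at most $1-\frac1{s-1}$. Also $\mathbb P[u=z]\le\frac1M$. Thus $\mathbb P[z\in\Gamma(u)]\ge\frac12\big(\frac1{s-1}-\frac1M\big)\ge\frac1{2s}$. So there is a good set $A$ on which the average of $\nu(\Gamma(u))$ is at least $\frac1{2s}$.

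Sample $z_1,\dots,z_{t-1}$ independently from $\nu$, and let $A^*=\{u\in A:z_1,\dots,z_{t-1}\in\Gamma(u)\}$. By convexity, $\mathbb E|A^*|\ge M(2s)^{1-t}=2s^{t-1}$. Since $R(K_s,K_t)\le\binom{s+t-2}{t-1}\le s^{t-1}$ by~\cite{ES}, at least $|A^*|-s^{t-1}$ vertices are the last vertex of a blue $K_t$ in $A^*$. By \eqref{eq:extend}, at least this many $(t-1)$-sets $T\subseteq A$ satisfy $z_1,\dots,z_{t-1}\in E_{a+1}(T)$. Taking expectations,
\[
\sum_{T\in\binom{A}{t-1}}\nu(E_{a+1}(T))^{t-1}\ge s^{t-1}.
\]
The sum has at most $M^{t-1}$ terms, and \eqref{eq:response} follows.

By \eqref{eq:response} and the minimax theorem, there is a random $E\in\mathcal E_{a+1}$ with $\mathbb E|E\cap A|\ge\delta M$ for every good set $A$. So the set of vertices $v$ with $\mathbb P[v\in E]<\delta$ contains no good set, and hence contains at most $L-1$ vertices of $V$. This proves the claim and the theorem.
\end{proof}

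\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let us first outline the argument. The Erd\H{o}s--Szekeres proof sends each vertex to the point of a $q$-dimensional grid that lists the lengths of the longest paths ending at it. For powers of paths, these lengths are attached to cliques, and it is not clear where a vertex should go. We replace the statements ``the length in color $i$ is at least $a$'' and ``it is less than $a$'' by two properties of sets, being {\em covered} and being {\em blocked}. A set with both properties, for nearby values of $a$, is {\em sparse} in color $i$, and a set that is sparse in all colors is small.

Using the minimax theorem, we split any set into a few parts, each covered or blocked in some color. We cannot prescribe these colors, but we can avoid those in which the set is already sparse. We do this $q$ times at every point of the grid. A topological argument then gives each vertex a grid point at which it lies in a set that is sparse in all colors.

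We now fix the parameters. Let $B$ be the square of the multinomial coefficient in Theorem~\ref{thm:main}, let $t=\sum_i t_i$, and let $p_i=t_i/t$. Then $\sqrt B\ge\binom t{t_i}\ge\max\{t,p_i^{-t_i}\}$. Replace every $t_i$ by $2t_i$, and so $t$ by $2t$, keeping $B$ fixed. This can only increase the Ramsey number, and we now have
\[
t_i\ge2,\qquad B\ge t\ge2q,\qquad p_i^{t_i}\ge1/B .
\]
Put
\[
c=2q+9,\qquad H=(q+2)c^q,\qquad\eps=B^{-H},\qquad\gamma=\eps^H .
\]
Since $H\ge2q+2$, we have
\begin{equation}\label{eq:eps}
1/\eps\ge(q+2)tB^q\qquad\text{and}\qquad1/\eps\ge2q^212^q .
\end{equation}
For the rest of the section, fix a $q$-coloring of $K_N$ with no $P_{n_i}^{t_i}$ in color $i$ for any $i$. We will show that $N\le\gamma^{-1}\prod_i(n_i+1)$, which gives the theorem with $C=2H^2+q$.

An {\em $i$-clique} is a clique of size $t_i$ in color $i$. Let $\Gamma_i(u)$ be the set of $v>u$ such that $uv$ has color $i$, and let $\Gamma_i(T)=\bigcap_{u\in T}\Gamma_i(u)$. A {\em weighting} is a function $w:[N]\to[0,1]$ of total sum at most $1$. We write $w(X)=\sum_{x\in X}w(x)$ and
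\[
\kappa_i^k(w,X)=\sum_T\prod_{x\in T}w(x),
\]
where $T$ ranges over the $k$-subsets of $X$ all of whose edges have color $i$. Note that $\kappa_i^0(w,X)=1$, and that $\kappa_i^k(w,X)\le1$ for all $k$.

\begin{definition}
A set $X$ is {\em $(i,\eta)$-sparse} if for every weighting $w$ there is $S\subseteq X$ with $w(S)\ge\eta\,w(X)$ and $\kappa_i^{t_i}(w,S)\le\gamma^{t_i}$.
\end{definition}

\begin{definition}
Every set is {\em $(i,0)$-reachable}. A set is {\em $(i,a+1)$-reachable} if it is empty or is contained in $\Gamma_i(T)$ for some $(i,a)$-reachable $i$-clique $T$.
\end{definition}

\begin{definition}
A set $X$ is {\em $(i,a,\delta)$-covered} if for every weighting $w$ there is an $(i,a)$-reachable $Z\subseteq X$ with $w(Z)\ge\delta\,w(X)$. For $a\ge1$, a set is {\em $(i,a,\delta)$-blocked} if all of its $(i,a-1)$-reachable subsets are $(i,\delta)$-sparse. Only the empty set is {\em $(i,0,\delta)$-blocked}.
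\end{definition}

All four properties pass to subsets (where a weighting is involved, restrict it to the subset), and they persist when $\eta$ or $\delta$ is decreased. A union of $m$ sets that are $(i,\eta)$-sparse is $(i,\eta/m)$-sparse, as one sees by taking the heaviest of them. By induction on $a$, every $(i,a+1)$-reachable set is $(i,a)$-reachable. Finally, a non-empty $(i,n_i)$-reachable set would give $i$-cliques $T_1<\dots<T_{n_i}$ with $T_{k+1}\subseteq\Gamma_i(T_k)$ for all $k<n_i$, and their union would contain $P_{n_i}^{t_i}$ in color $i$. Hence only the empty set is $(i,n_i,\delta)$-covered for $\delta>0$.

\begin{lemma}\label{lem:intersect}
If $P$ is $(i,a,\delta)$-covered, $Q$ is $(i,b,\delta)$-blocked and $b\le a+1$, then $P\cap Q$ is $(i,\delta^2)$-sparse.
\end{lemma}
\begin{proof}
We may assume that $b\ge1$. Given a weighting $w$, take an $(i,a)$-reachable $Z\subseteq P\cap Q$ with $w(Z)\ge\delta\,w(P\cap Q)$. Then $Z$ is an $(i,b-1)$-reachable subset of $Q$, so it is $(i,\delta)$-sparse. This gives the required set $S\subseteq Z$.
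\end{proof}

\subsection{Finding covered and blocked sets}

The first lemma is a counting version of the Erd\H{o}s--Szekeres bound for Ramsey numbers. It finds a dense pair of sets in a color in which our set is not known to be sparse.

\begin{lemma}\label{lem:dense}
Let $I\subseteq[q]$, let $0<\eta\le\eps$ satisfy $\eta^{q+2}\ge\gamma$, and put $\alpha=\eta^{q+1}$. Suppose that $Y$ is $(i,\eta)$-sparse for every $i\in I$. Let $w$ be a weighting with $w(Y)\ge\eta^{q-|I|}$ and $w(x)\le\alpha$ for all $x$. Then there are a color $j\in[q]\setminus I$ and sets $U,W\subseteq Y$ such that $w(U),w(W)\ge\alpha$ and
\begin{equation}\label{eq:dense}
w(\Gamma_j(u)\cap W)\ge p_j\,w(W)\quad\text{for all }u\in U.
\end{equation}
\end{lemma}
\begin{proof}
Applying sparseness once for each color in $I$, we find $A\subseteq Y$ with $w(A)\ge\eta^q\ge\alpha/\eps$ and $\kappa_i^{t_i}(w,A)\le\gamma^{t_i}$ for all $i\in I$.

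Consider any $X\subseteq A$ with $w(X)\ge(q+2)\alpha$. Let $X_0$ be the shortest initial segment of $X$ of weight at least $q\alpha$, and let $W=X\setminus X_0$. Then $w(W)\ge w(X)-(q+1)\alpha\ge\alpha$. Since $\sum_jp_j=1$, every $u\in X_0$ satisfies the inequality in \eqref{eq:dense} for some $j\in[q]$. So there are $j\in[q]$ and $U\subseteq X_0$ with $w(U)\ge\alpha$ for which \eqref{eq:dense} holds. If $j\notin I$ then we are done. Assume therefore that $j\in I$ for every such $X$. Taking $X=A$ shows that $I\ne\emptyset$.

We claim that for all non-negative integers $(k_i)_{i\in I}$, with sum $k$, and all $X\subseteq A$,
\begin{equation}\label{eq:count}
w(X)\ge(q+2)\alpha k\prod_{i\in I}p_i^{-k_i}\quad\Longrightarrow\quad\sum_{i\in I}\alpha^{-k_i}\kappa_i^{k_i}(w,X)\ge1 .
\end{equation}
We use induction on $k$. If some $k_i$ is zero, then the corresponding summand equals $1$. Otherwise $w(X)\ge(q+2)\alpha$, and we take $j\in I$, $U$ and $W$ as above. For $u\in U$, the set $X_u=\Gamma_j(u)\cap W$ has weight at least $p_j\cdot(q+2)\alpha(k-1)\prod_{i\in I}p_i^{-k_i}$. So the induction hypothesis applies to $X_u\subseteq X$ with $k_j-1$ in place of $k_j$, and gives
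\[
\alpha^{1-k_j}\kappa_j^{k_j-1}(w,X_u)+\sum_{i\in I\setminus\{j\}}\alpha^{-k_i}\kappa_i^{k_i}(w,X)\ge1 .
\]
Average this over $u\in U$ with weights $w(u)/w(U)$. Grouping cliques by their first vertex shows that $\sum_{u\in U}w(u)\kappa_j^{k_j-1}(w,X_u)\le\kappa_j^{k_j}(w,X)$. As $w(U)\ge\alpha$, this proves \eqref{eq:count}.

By \eqref{eq:eps}, we can apply \eqref{eq:count} with $X=A$ and $k_i=t_i$. We get $1\le\sum_{i\in I}(\gamma/\alpha)^{t_i}\le q\eta<1$, a contradiction.
\end{proof}

The second lemma uses dependent random choice to turn a dense pair into a clique with a large common neighborhood.

\begin{lemma}\label{lem:drc}
Let $\theta\ge\gamma$, and suppose that $X$ is not $(j,\theta)$-sparse. Then there is a probability distribution $\rho$, supported on $X$ and with $\rho(x)<\theta$ for all $x$, which has the following property. Let $\nu$ be a probability distribution on $[N]$, and let $U$ be a set with $\rho(U)\ge2\theta/\eps$ and $\nu(\Gamma_j(u))\ge p_j$ for all $u\in U$. Then some $j$-clique $T\subseteq X$ satisfies $\nu(\Gamma_j(T))\ge\eps^2$.
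\end{lemma}
\begin{proof}
Take a weighting $w$ which shows that $X$ is not $(j,\theta)$-sparse. Then $0<w(X)\le1$. Put $\rho(x)=w(x)/w(X)$ for $x\in X$. Every $S\subseteq X$ with $\rho(S)\ge\theta$ has $\kappa_j^{t_j}(\rho,S)>\gamma^{t_j}$. Since $t_j\ge2$, such an $S$ is not a singleton, so $\rho(x)<\theta$ for all $x$.

Let $h=Ht_j$, so that $p_j^h\ge\eps$. Sample $z_1,\dots,z_h$ independently from $\nu$, and let $S=\{u\in X:z_1,\dots,z_h\in\Gamma_j(u)\}$. Then $\mathbb E\rho(S)\ge\rho(U)p_j^h\ge2\theta$, and so $\rho(S)\ge\theta$ with probability at least $\theta$. Summing over all $j$-cliques $T\subseteq X$, we obtain
\[
\sum_T\nu(\Gamma_j(T))^h\prod_{x\in T}\rho(x)=\mathbb E\,\kappa_j^{t_j}(\rho,S)\ge\theta\gamma^{t_j}\ge\gamma^{2t_j}=\eps^{2h}.
\]
The lemma follows, because the products $\prod_{x\in T}\rho(x)$ sum to at most $1$.
\end{proof}

We can now prove the main lemma of this section.

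\begin{lemma}\label{lem:partition}
Let $I\subsetneq[q]$ and $J=[q]\setminus I$. Let $0<\eta\le\eps$ satisfy $\delta:=\eta^{q+4}\ge\gamma$, and suppose that $Y$ is $(i,\eta)$-sparse for every $i\in I$. Then for all non-negative integers $(a_j)_{j\in J}$, the set $Y$ can be partitioned into sets $Y_j^+,Y_j^-$ $(j\in J)$ such that $Y_j^+$ is $(j,a_j,\delta)$-covered and $Y_j^-$ is $(j,a_j,\delta)$-blocked.
\end{lemma}
\begin{proof}
If $a_j=0$ for some $j\in J$, take $Y_j^+=Y$. So assume that all $a_j$ are positive, and put $\alpha=\eta^{q+1}$ and $\theta=\eta^{q+3}$. Let $\mathcal X$ be the set of pairs $(j,X)$ such that $j\in J$ and $X\subseteq Y$ is $(j,a_j-1)$-reachable but not $(j,\theta)$-sparse. If $\mathcal X=\emptyset$, take $Y_j^-=Y$ for any $j\in J$. Otherwise, for each $(j,X)\in\mathcal X$, fix a distribution $\rho_{j,X}$ given by Lemma~\ref{lem:drc}.

Consider the following finite zero-sum game. The first player chooses $(j,X)\in\mathcal X$. The second player chooses a map $\phi:Y\to J$, a color $g\in J$, and a $(g,a_g)$-reachable set $Z\subseteq Y$. The first player receives
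\[
\rho_{j,X}(\phi^{-1}(j))-\rho_{j,X}(Z)/\theta .
\]

\begin{claim}
Against every mixed strategy $\pi$ of the first player, the second player has a response with expected payoff less than $\frac1{2q}$.
\end{claim}
\begin{proof}
For $j\in J$, let $w_j=\sum_X\pi(j,X)\rho_{j,X}$, and let $w(x)=\min_{j\in J}w_j(x)$. Then $w$ is a weighting with $w(x)\le\theta\le\alpha$ for all $x$. Let $\phi(x)$ be a color attaining this minimum. With this choice of $\phi$, the expected payoff is at most $w(Y)-w(Z)/\theta$. If $w(Y)<\frac1{2q}$, take $Z=\emptyset$.

Otherwise $w(Y)\ge\eta\ge\eta^{q-|I|}$, and Lemma~\ref{lem:dense} gives $j\in J$ and $U,W\subseteq Y$. Since $w_j(U)\ge w(U)\ge\alpha$, there is $X$ with $(j,X)\in\mathcal X$ and $\rho_{j,X}(U)\ge\alpha\ge2\theta/\eps$. Let $\nu$ be the restriction of $w$ to $W$, divided by $w(W)$. By \eqref{eq:dense} and Lemma~\ref{lem:drc}, there is a $j$-clique $T\subseteq X$ such that $Z=\Gamma_j(T)\cap W$ has $w(Z)\ge\eps^2w(W)\ge\eps^2\alpha\ge\theta$. As $T$ is $(j,a_j-1)$-reachable, $Z$ is $(j,a_j)$-reachable. The response $(\phi,j,Z)$ has expected payoff at most $0$.
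\end{proof}

By the minimax theorem, there is a random triple $(\phi,g,Z)$ whose expected payoff is less than $\frac1{2q}$ against every $(j,X)\in\mathcal X$. For $j\in J$, define
\begin{align*}
Y_j^+&=\big\{x\in Y:\ \mathbb P[g=j\text{ and }x\in Z]\ge\delta\big\},\\
Y_j^-&=\big\{x\in Y:\ \mathbb P[\phi(x)=j]-\mathbb P[x\in Z]/\theta\ge\tfrac1{2q}\big\}.
\end{align*}
For every weighting $w$, the random variable $\mathbf 1_{g=j}\cdot w(Z\cap Y_j^+)$ has expectation at least $\delta\,w(Y_j^+)$. So $Y_j^+$ is $(j,a_j,\delta)$-covered. Next, no pair $(j,X)\in\mathcal X$ has $X\subseteq Y_j^-$, since its expected payoff would be at least $\frac1{2q}$. As $\theta\ge\delta$, this shows that $Y_j^-$ is $(j,a_j,\delta)$-blocked.

Finally, suppose that $x\in Y$ lies in none of the sets $Y_j^-$. Some $j$ has $\mathbb P[\phi(x)=j]\ge1/q$, so $\mathbb P[x\in Z]>\theta/(2q)$. Since $\theta/(2q^2)\ge\delta$ by \eqref{eq:eps}, the vertex $x$ lies in one of the sets $Y_j^+$. Thus our sets cover $Y$, and we pass to subsets to make them disjoint.
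\end{proof}

\subsection{Labelings of the grid}

Let $\Lambda=\prod_{i=1}^q\{0,\dots,n_i\}$, and let $e_1,\dots,e_q$ be the standard basis of $\mathbb R^q$. Points $\ba,\bb\in\Lambda$, possibly equal, are {\em close} if $|a_i-b_i|\le1$ for all $i$. The next lemma is a relative of Gale's $q$-dimensional Hex theorem~\cite{Gale}. We derive it from the Poincar\'e--Miranda theorem (see~\cite{Kulpa}). This states that a continuous map $F:\prod_i[0,n_i]\to\mathbb R^q$ has a zero if, for each $i$, we have $F_i\ge0$ on the face $x_i=0$ and $F_i\le0$ on the face $x_i=n_i$.

\begin{lemma}\label{lem:grid}
Let $\lambda_1,\dots,\lambda_q:\Lambda\to\{0,\pm e_1,\dots,\pm e_q\}$. Suppose that $\lambda_k(\ba)\ne-e_i$ whenever $a_i=0$, and $\lambda_k(\ba)\ne e_i$ whenever $a_i=n_i$. Then there is $\ba\in\Lambda$ such that, for every $k$ with $\lambda_k(\ba)\ne0$, there are $h\le k$ and a point $\bb$ close to $\ba$ with $\lambda_h(\bb)=-\lambda_k(\ba)$.
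\end{lemma}
\begin{proof}
For $\bb\in\Lambda$, let $\psi_\bb(x)=\prod_i\max\{0,1-|x_i-b_i|\}$. These functions sum to $1$ on $\prod_i[0,n_i]$. Put $\tau=2^{-q-2}$ and
\[
F(x)=\sum_{h=1}^q\tau^h\sum_{\bb\in\Lambda}\psi_\bb(x)\lambda_h(\bb).
\]
On each face, only grid points of that face contribute to the sum. So the Poincar\'e--Miranda theorem gives a point $x$ with $F(x)=0$. Take $\ba\in\Lambda$ with $|x_i-a_i|\le\frac12$ for all $i$. Then $\psi_\ba(x)\ge2^{-q}$, and every $\bb$ with $\psi_\bb(x)>0$ is close to $\ba$.

Suppose that the conclusion fails for this $\ba$ and some $k$, and put $e=\lambda_k(\ba)$. Then all terms of $F(x)$ with $h\le k$ have a non-negative inner product with $e$. Hence
\[
0=\langle F(x),e\rangle\ge\tau^k2^{-q}-\sum_{h>k}\tau^h\ge\tau^k(2^{-q}-2\tau)>0,
\]
a contradiction.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
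For $0\le k\le q$, put $\eta_k=\eps^{c^k}$, so that $\gamma=\eta_q^{q+2}$. For $k\in[q]$, put $\delta_k=\eta_{k-1}^{q+4}\ge\gamma$. In rounds $k=1,\dots,q$, we define a label $\lambda_k(v,\ba)\in\{0,\pm e_1,\dots,\pm e_q\}$ for every vertex $v$ and every $\ba\in\Lambda$. Let $I_k(v,\ba)$ be the set of colors $i$ such that
\[
\{\lambda_h(v,\ba),\lambda_{h'}(v,\bb)\}=\{e_i,-e_i\}\quad\text{for some }h,h'\in[k]\text{ and some }\bb\text{ close to }\ba.
\]
Thus $\emptyset=I_0(v,\ba)\subseteq I_1(v,\ba)\subseteq\cdots$. We maintain the following property, which is trivial for $k=0$:
\begin{equation}\label{eq:invariant}
\{v:\ i\in I_k(v,\ba)\}\text{ is }(i,\eta_k)\text{-sparse, for all }i\in[q]\text{ and }\ba\in\Lambda.
\end{equation}

In round $k$, consider each $\ba\in\Lambda$ and each $I\subsetneq[q]$, and let $Y=\{v:I_{k-1}(v,\ba)=I\}$. By \eqref{eq:invariant} for $k-1$, we can apply Lemma~\ref{lem:partition} to $Y$, with $\eta=\eta_{k-1}$ and the coordinates $a_j$ of $\ba$. Set $\lambda_k(v,\ba)=e_j$ for $v\in Y_j^+$, and $\lambda_k(v,\ba)=-e_j$ for $v\in Y_j^-$. If $I_{k-1}(v,\ba)=[q]$, set $\lambda_k(v,\ba)=0$.

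Let us verify \eqref{eq:invariant} for $k$. For $h\le k$ and $\bb\in\Lambda$, the set $\{v:\lambda_h(v,\bb)=e_i\}$ is a union of at most $2^q$ sets that are $(i,b_i,\delta_k)$-covered. Similarly, $\{v:\lambda_h(v,\bb)=-e_i\}$ is a union of at most $2^q$ sets that are $(i,b_i,\delta_k)$-blocked. In the definition of $I_k(v,\ba)$, there are at most $q^2$ choices for $h,h'$, at most $3^q$ choices for $\bb$, and two ways to assign the signs. So by Lemma~\ref{lem:intersect}, the set in \eqref{eq:invariant} is a union of at most $2q^23^q4^q\le1/\eps$ sets that are $(i,\delta_k^2)$-sparse. Since $\eps\delta_k^2\ge\eta_{k-1}^{2q+9}=\eta_k$, this proves \eqref{eq:invariant}.

For $\ba\in\Lambda$, let $V_\ba=\{v:I_q(v,\ba)=[q]\}$.

\begin{claim}
Every vertex belongs to $V_\ba$ for some $\ba\in\Lambda$.
\end{claim}
\begin{proof}
Fix a vertex $v$. Recall that $(i,0,\delta_k)$-blocked sets and $(i,n_i,\delta_k)$-covered sets are empty. So the maps $\lambda_k(v,\cdot)$ satisfy the assumptions of Lemma~\ref{lem:grid}. Let $\ba$ be the point given by that lemma, and let $k\in[q]$. If $I_{k-1}(v,\ba)\ne[q]$, then $\lambda_k(v,\ba)=\pm e_j$ for some $j\notin I_{k-1}(v,\ba)$, and the choice of $\ba$ ensures that $j\in I_k(v,\ba)$. So every round adds a color until all colors are present, and $I_q(v,\ba)=[q]$.
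\end{proof}

By \eqref{eq:invariant}, each $V_\ba$ is $(i,\eta_q)$-sparse for every $i\in[q]$. Suppose that $|V_\ba|\ge\gamma^{-1}$. Then Lemma~\ref{lem:dense} applies with $Y=V_\ba$, $I=[q]$, $\eta=\eta_q$ and the uniform distribution on $V_\ba$. It yields a color outside $[q]$, which is absurd. Hence $|V_\ba|<\gamma^{-1}$ for all $\ba$, and the claim gives $N\le\gamma^{-1}\prod_i(n_i+1)$, as required.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

To see that Theorem~\ref{thm:main} is tight, one can combine the Erd\H{o}s--Szekeres construction with a Ramsey coloring, as was done in~\cite{GJS} for cliques versus powers of paths. Suppose that $n_i>t_i$ for all $i$, and put $m_i=\lfloor(n_i-1)/t_i\rfloor\ge n_i/(2t_i)$. Take consecutive intervals of size $R(K_{t_1+1},\dots,K_{t_q+1})-1$, indexed by $\prod_i[m_i]$ in lexicographic order. Color each interval with no $K_{t_i+1}$ in color $i$ for any $i$, and color an edge between two intervals by the first coordinate in which their indices differ. The $t_i$-th power of a monotone path in color $i$ meets at most $m_i$ intervals, and has at most $t_i$ vertices in each. Therefore
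\begin{equation}\label{eq:lower}
R_<(P_{n_1}^{t_1},\dots,P_{n_q}^{t_q})>\big(R(K_{t_1+1},\dots,K_{t_q+1})-1\big)\,m_1\cdots m_q .
\end{equation}
Together with Erd\H{o}s's bound $R(K_k,K_k)>2^{k/2}$ for $k\ge3$~\cite{Erdos}, this shows that $R_<(P_n^t,P_n^t)=2^{\Theta(t)}n^2$ for all large $t$ and all $n>t$. Our proof of Theorem~\ref{thm:main} gives $C(q)=q^{O(q)}$, and we do not know whether $C$ can be taken to be an absolute constant.

Brada\v{c}~\cite{Bradac} proved that $R(K_s,K_{t+1})=s^{t-o(1)}$ for fixed $t\ge2$. By \eqref{eq:lower} and Theorem~\ref{thm:clique}, the best exponent of $s$ in the bound on $R_<(K_s,P_n^t)$ thus lies between $t$ and $4t-5$. We were not able to close this gap, even for $t=2$.

\begin{problem}
Is it true that $R_<(K_s,P_n^t)=O_t(s^tn)$?
\end{problem}

A gap also remains in Theorem~\ref{thm:3unif}, since the cups-caps theorem~\cite{ES} only gives the lower bound $\Omega_s(n^{s-2})$. By Theorem~\ref{thm:lex}, the exponent $(s-2)^2$ cannot be improved by finding lexicographic non-increasing sets in arbitrary colorings.

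\begin{problem}
Is it true that $R_<(K_s^{(3)},P_n^{(3)})=O_s(n^{Cs})$ for an absolute constant $C$?
\end{problem}

\end{document}
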